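# The classification of taut representations of compact connected Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodski and Thorbergsson classified the taut irreducible representations of compact connected Lie groups, and Gorodski classified the taut representations of simple groups. We remove both restrictions and classify all taut representations up to orbit equivalence. The main step is a splitting theorem, which rests on a fourth-order consequence of the Morse–Bott property of height functions.

## 1. Introduction

Throughout, $G$ is a compact connected Lie group, representations are real and orthogonal, and homology has $\mathbb Z_2$ coefficients. A compact submanifold of Euclidean space is *taut* if every squared distance function on it that is Morse is perfect. For submanifolds of a sphere one may use height functions instead. A representation is *taut* if all its orbits are taut. Tautness over any field implies tautness over $\mathbb Z_2$ [W, Theorem B], so the choice of coefficients loses nothing.

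### Known results

Bott and Samelson [BS] proved that isotropy representations of symmetric spaces (*s-representations*) are taut. Gorodski and Thorbergsson [GT1, GT2] proved that an irreducible representation is taut if and only if it is orbit equivalent to an s-representation or is one of the *exceptional* representations

$$
\begin{gathered}
(SO(2)\times Spin(9),\ \mathbb R^2\otimes\mathbb R^{16}),\qquad
(U(2)\times Sp(n),\ \mathbb C^2\otimes_{\mathbb C}\mathbb C^{2n}),\\
(SU(2)\times Sp(n),\ S^3\mathbb C^2\otimes_{\mathbb H}\mathbb H^n),\qquad n\ge2 .
\end{gathered}
$$

Gorodski [G1] classified the reducible taut representations of simple groups. The reducible case for nonsimple groups is stated as open in [G2, §4], and the 2026 survey [C, Remark 8.4] records only these two classifications.

### New results

We write $kE$ for the sum of $k$ copies of $E$. The *product* of representations $(G_i,V_i)$ is $(\prod G_i,\bigoplus V_i)$.

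**Theorem 1.** *A representation of a compact connected Lie group is taut if and only if it is orbit equivalent to a product of representations from the following list.*

1. *Trivial representations and irreducible s-representations.*
2. *The exceptional representations.*
3. *$(SO(n),k\mathbb R^n)$ and $(U(n),k\mathbb C^n)$ for $n\ge2$, and $(Sp(n),k\mathbb H^n)$ for $n\ge1$, where $k\ge2$.*
4. *$(Spin(9),2\mathbb R^{16})$.*
5. *$U(n)\times U(1)$ on $\mathbb C^n\oplus\mathbb C^n$, $n\ge2$, where $U(1)$ acts by scalars on the first summand only.*
6. *$Sp(n)\times L$ on $\mathbb H^n\oplus\mathbb H^n$, $n\ge2$, acting by $(x,y)\mapsto(gxl_1^{-1},gyl_2^{-1})$, where $L\subset Sp(1)\times Sp(1)$ is one of*
$$U(1)\times1,\quad \Delta U(1),\quad U(1)\times U(1),\quad \Delta Sp(1),\quad Sp(1)\times Sp(1).$$
7. *$Sp(1)\times U(1)$ on $\mathbb H\oplus k\mathbb H$, $k\ge1$, where $Sp(1)$ acts from the left on all summands and $U(1)$ acts from the right on the first only.*

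The new assertion is that the list is complete. The tautness of most of the representations in 5–7 also follows by combining [GL] and [W]. We give a direct proof for all of them in §7.

Call $G$-modules $V',V''$ *independent* if $G(x,y)=Gx\times Gy$ for all $x\in V'$ and $y\in V''$, and *coupled* otherwise. Call a module *transitive* if it has dimension at least 2 and $G$ is transitive on its unit sphere. Theorem 1 rests on the following splitting theorem, which is also new.

**Theorem 2.** *Let $V'\oplus V''$ be taut, with $V'$ and $V''$ coupled.*

*(a) For any orthogonal decompositions of $V'$ and $V''$ into irreducibles, some summand of $V'$ is coupled to some summand of $V''$.*

*(b) If $V'$ and $V''$ are irreducible, then both are transitive and they have the same dimension.*

In particular, an irreducible summand of cohomogeneity at least two always splits off a taut representation as a factor, up to orbit equivalence. The model for Theorem 2 is Dadok's splitting theorem for polar representations [D, Theorem 4]. As in [GT1], we argue by induction through slice representations. The new tool is Proposition 7, which lifts a coupling in a slice to an identity on the whole Lie algebra.

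## 2. Preliminaries

Independence is equivalent to each of the following conditions:

- $\mathfrak g=\mathfrak g_x+\mathfrak g_y$ for all $x\in V'$, $y\in V''$;
- $G_xy=Gy$ for all $x\in V'$, $y\in V''$;
- a principal isotropy group of $V'$ has the same orbits on $V''$ as $G$.

For the last condition, recall that every isotropy group contains a principal one. In particular, two modules are independent if some subgroup acts trivially on one and transitively on the sphere of the other.

Submodules of taut modules are taut, and so are products of taut representations. Put $N_q=(\mathfrak gq)^\perp$. Besides the irreducible classification, we use the following published results.

**(Q1)** [O] Every height function on a taut orbit is Morse–Bott.

**(Q2)** [GT1, §3.2] If $V$ is taut, then each slice representation $(G_q,N_q)$ is taut and has connected orbits. Its orbits are therefore those of $G_q^0$.

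**(Q3)** [GT1, §3.2] If $V'\oplus V''$ is taut, then Poincaré polynomials satisfy $P(G(x,y))=P(Gx)\,P(G_xy)$.

**(Q4)** [G1] If $G$ is simple, then every nontrivial irreducible summand of a reducible taut module is transitive. The module $k\mathbb C^n$ of $SU(n)$, $n\ge3$, is taut exactly when $k<n$. The modules $(G_2,k\mathbb R^7)$, $(Spin(7),k\mathbb R^8)$ and $(Spin(9),k\mathbb R^{16})$ are taut exactly when $k\le2$, $k\le3$ and $k\le2$, respectively.

**(Q5)** (Montgomery–Samelson, Borel; see [GT1, §8].) On a transitive module of dimension greater than 2, some simple factor $S$ of $G$ is transitive. The other factors act by unit scalars of the commuting field $\mathbb F$ of $S$. The possibilities are:

- $\mathbb F=\mathbb R$: $(SO(n),\mathbb R^n)$ with $n\ne4$, $(G_2,\mathbb R^7)$, $(Spin(7),\mathbb R^8)$, $(Spin(9),\mathbb R^{16})$;
- $\mathbb F=\mathbb C$: $(SU(n),\mathbb C^n)$, $n\ge3$;
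- $\mathbb F=\mathbb H$: $(Sp(n),\mathbb H^n)$, $n\ge1$.

**(Q6)** ([EH], [GT1, §§6, 8].) The irreducible representations of cohomogeneity two are:

- (i) $(SO(3),\mathbb R^5)$, $(Sp(3),\mathbb R^{14})$, $(F_4,\mathbb R^{26})$, and the adjoint representations of $SU(3)$, $Sp(2)$, $G_2$;
- (ii) the isotropy representation of $G_2/SO(4)$;
- (iii) $SO(2)\times S$ on $\mathbb R^2\otimes\mathbb R^n$, where $S$ is $SO(n)$ ($n\ge3$), $G_2$ ($n=7$) or $Spin(7)$ ($n=8$);
- (iv) $Sp(n)\times Sp(2)$ on $\mathbb H^{n\times2}$, $n\ge2$;
- (v) $(SU(n)\times SU(2),\mathbb C^{n\times2})$ with $n\ge3$, $(SU(5),\Lambda^2\mathbb C^5)$ and $(Spin(10),\mathbb C^{16})$, each with or without a circle of scalars. The circle does not change the orbits.

## 3. Two consequences of the Morse–Bott property

**Lemma 3.** *Let $V'\oplus V''$ be taut, and let $p_1\in V'$, $p_2\in V''$, $t\in\mathbb R$. If $X\in\mathfrak g$ lies in the radical of*
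$$B(X,Y)=\langle Xp_1,Yp_1\rangle-t\langle Xp_2,Yp_2\rangle,$$
*then $|X^2p_1|^2=t|X^2p_2|^2$.*

*Proof.* Put $f(Y)=\langle e^Yp_1,p_1\rangle-t\langle e^Yp_2,p_2\rangle$. Near $0\in\mathfrak g$, this is the pullback of a height function on $G(p_1,p_2)$ by a submersion, so it is Morse–Bott. Since $Y$ is skew,
$$f(Y)=f(0)-\tfrac12B(Y,Y)+\tfrac1{24}\big(|Y^2p_1|^2-t|Y^2p_2|^2\big)+O(|Y|^6).$$
Hence there is a curve $Y(s)=sX+s^2Z+O(s^3)$ of critical points, and $f$ is constant along it. The equation $df_{Y(s)}=0$ gives $B(Z,\cdot)=0$, so $B(Y(s),Y(s))=O(s^6)$. The coefficient of $s^4$ in $f(Y(s))$ now gives the claim. ∎

The next lemma is a variant of Kuiper's argument on second osculating spaces, which is used in [GT1].

**Lemma 4.** *If $E$ is nontrivial and irreducible and $E\oplus E$ is taut, then $E$ is transitive.*

*Proof.* Otherwise there are orthonormal $p,p'\in E$ with $p'\perp\mathfrak gp$. The height function $f(g)=\langle gp,p'\rangle-\langle gp',p\rangle$ on $G(p,p')$ satisfies
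$$f(e^Y)=\langle(e^Y-e^{-Y})p,p'\rangle=O(|Y|^3).$$
By (Q1) and analyticity, $f\equiv0$. So $\langle ap,p'\rangle=\langle ap',p\rangle$ for all $a$ in the linear span of $G$. This span is $\operatorname{End}_{\mathbb F}E$, where $\mathbb F$ is the commuting field.

Take $a(x)=p'(p^*x)$, where $p^*x$ is the $\mathbb F$-Hermitian product. The left side is $1$. Since $p^*p'$ is imaginary, the right side is $-|p^*p'|^2$. This is a contradiction. ∎

## 4. Coupled transitive modules

**Lemma 5.** *Let $W',W''$ be coupled transitive modules of a compact connected group $K$, with $W'\oplus W''$ taut. Then they have the same dimension $d$, and the following hold.*

*(a) If $d=2$, they are isomorphic. In this case put $S=K$.*

*(b) If $d>2$, every simple factor $S$ of $K$ that is transitive on one is transitive on the other, and they are isomorphic as $S$-modules.*

*(c) There is an $S$-equivariant isometry $\varphi:W'\to W''$ such that, for every unit vector $v\in W'$, the space*
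$$U_v=\{u\in W'\cap v^\perp:\ \langle Xv,u\rangle=\langle X\varphi v,\varphi u\rangle\text{ for all }X\in\mathfrak k\}$$
*has dimension greater than $(d-1)/2$. If $d$ is 2 or odd, then $\varphi$ is $K$-equivariant.*

*Proof.* No subgroup is transitive on one module and trivial on the other. So if one module has dimension 2, then so does the other, by (Q5). In that case the kernel of either character is not transitive on the other circle. It has connected orbits there by (Q2), so it acts trivially. The two characters thus have the same kernel, which proves (a).

Now let both dimensions exceed 2, and let $S$ be transitive on $W'$. Then $S$ acts nontrivially on $W''$. If it were not transitive there, it would be the scalar group $Sp(1)$ of $W''=\mathbb H^n$ with $n\ge2$. Then $\dim W'\le4$, and $Sp(n)$ would act trivially on $W'$. This is impossible, so $S$ is transitive on both.

If the two $S$-modules are not isomorphic, then $S$ is locally $Spin(m)$ with $m\in\{3,5,6,7,8,9\}$. For $m=6,7,8$, the group $S$ is transitive on the product of the two spheres, so the modules are independent. For $m=3,5,9$, the Hopf map $S^{2m-3}\to S^{m-1}$ between the two spheres is $K$-equivariant. Its graph is an orbit with $b_{m-1}=0$, contradicting (Q3). This proves (b).

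For (c), we may assume $d>2$. The operator $\varphi^{-1}X\varphi-X$ is multiplication by an imaginary scalar. As $X$ varies, these scalars form a subspace $\mathfrak j\subset\operatorname{Im}\mathbb F$, and $U_v=(\mathbb Rv+v\mathfrak j)^\perp$. This proves (c) unless $d=4$ and $S=Sp(1)$.

In that case, if a second factor $Sp(1)$ acts on one module, it acts on both by (b), and $\varphi$ can be chosen $K$-equivariant. Otherwise the scalars acting on each module lie in a circle. Composing $\varphi$ with a right multiplication makes the two circles equal, and then $\dim\mathfrak j\le1$. ∎

**Lemma 6.** *With $S$ as in Lemma 5, for any orthonormal $v,u\in W'$ there is $A\in\mathfrak s$ with $Av=u$ and $Au=-v$.*

*Proof.* Let $\gamma(\theta)=v\cos\theta+u\sin\theta$. It suffices to show that the pairs $(\gamma(\theta),\gamma'(\theta))$ lie in one $S$-orbit. For $SO(2)$ this is clear. The groups $SO(n)$ with $n\ge3$, $G_2$ and $Spin(7)$ are transitive on orthonormal pairs. For $SU(n)$ with $n\ge3$ and for $Sp(n)$, the orbit of a pair is determined by its Hermitian Gram matrix, which is independent of $\theta$.

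For $Spin(9)$, the stabilizer $Spin(7)$ of $v$ is transitive on products of spheres in $v^\perp=\mathbb R^7\oplus\mathbb R^8$. So the orbit is determined by the angle between $\gamma'$ and the Hopf fibre. This angle is constant along geodesics, because the Hopf map is a Riemannian submersion with totally geodesic fibres. ∎

The identity defining $U_v$ involves only $\mathfrak k$. The next result says that when $K$ is an isotropy group, it holds on all of $\mathfrak g$.

**Proposition 7.** *Let $(G,V'\oplus V'')$ be taut, $q\in V'$ and $K=G_q^0$. Let $W'\subset V'\cap N_q$ and $W''\subset V''$ be coupled transitive $K$-modules, with $\varphi$ and $U_v$ as in Lemma 5. Then for every unit vector $v\in W'$,*
$$\langle Xv,u\rangle=\langle X\varphi v,\varphi u\rangle\qquad\text{for all }u\in U_v,\ X\in\mathfrak g.\tag{1}$$

*Proof.* Put $w=\varphi v$ and $U=U_v$. Since (1) holds on $\mathfrak k$, there is a linear map $D:U\to\mathfrak gq$ with
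$$\langle Du,Yq\rangle=\langle Yv,u\rangle-\langle Yw,\varphi u\rangle\qquad(Y\in\mathfrak g).$$
Suppose that the squared operator norm $\lambda=\|D\|^2$ is positive. We will contradict Lemma 3 with
$$p_1=q+\varepsilon v,\qquad p_2=\varepsilon w,\qquad t=1-c\varepsilon^2,$$
where $\varepsilon\to0$ and $c$ stays bounded.

*Step 1: a vector in the radical.* Let $\mathfrak h=\mathfrak k_v\cap\mathfrak k_w$. It lies in the radical of $B$. Choose a linear map $u\mapsto A_u$ from $U$ to $\mathfrak s$ with $A_uv=u$, and call its image $\mathfrak e$.

The form $|Av|^2-|Aw|^2$ on $\mathfrak k$ has radical $\mathfrak h\oplus\mathfrak e$. Indeed, orthogonality of $A$ to $\mathfrak s$ means that $Aw=\varphi(Av)$, and orthogonality to all of $\mathfrak k$ then means that $Av\in U$. Choose complements
$$\mathfrak k=\mathfrak h\oplus\mathfrak e\oplus\mathfrak n,\qquad\mathfrak g=\mathfrak k\oplus\mathfrak m.$$
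For $A\in\mathfrak e\oplus\mathfrak n$ and $Y\in\mathfrak m$,
$$\varepsilon^{-2}B(A+\varepsilon Y,A+\varepsilon Y)=|Yq+Av+\varepsilon Yv|^2-(1-c\varepsilon^2)|Aw+\varepsilon Yw|^2 .$$
Since $Av\in N_q$, this form in $(A,Y)$ has the following blocks.

- Its value at $A_u\in\mathfrak e$ is $c\varepsilon^2|u|^2$.
- The pairing of $A_u$ with $Y\in\mathfrak m$ is $\varepsilon\langle Du,Yq\rangle+O(\varepsilon^3)$.
- The pairing of $\mathfrak e$ with $\mathfrak n$ is $O(\varepsilon^2)$.
- On $\mathfrak n\oplus\mathfrak m$ it equals the nondegenerate form $|Av|^2-|Aw|^2+|Yq|^2$, up to $O(\varepsilon)$.

So for each $u$ there is a unique vector with $\mathfrak e$-component $A_u$ that is orthogonal to $\mathfrak n\oplus\mathfrak m$. Its $\mathfrak n$-component is $O(\varepsilon^2)$, and its $\mathfrak m$-component satisfies $Yq=-\varepsilon Du+O(\varepsilon^2)$. The resulting Schur complement on $U$ is
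$$\varepsilon^2\big(c|u|^2-|Du|^2+O(\varepsilon)|u|^2\big).$$
By the intermediate value theorem, its least eigenvalue vanishes for some $c=\lambda+O(\varepsilon)$. Let $u_\varepsilon$ be a unit null vector. The radical of $B$ then contains a vector $A_{u_\varepsilon}+\varepsilon^2Z_\varepsilon$ with $Z_\varepsilon\in\mathfrak g$ bounded. Along a sequence $\varepsilon\to0$ we have
$$u_\varepsilon\to u,\qquad Z_\varepsilon\to Z,\qquad |Du|^2=\lambda,\qquad Zq=-Du.$$

By Lemma 6, choose $A\in\mathfrak s$ with $Av=u$ and $Au=-v$. Then $A-A_u\in\mathfrak h\cap\mathfrak s$. Adding this element gives vectors
$$X=A_\varepsilon+\varepsilon^2Z_\varepsilon\in\operatorname{rad}B,\qquad A_\varepsilon\in\mathfrak s,\quad A_\varepsilon\to A.$$

*Step 2: the fourth-order term.* Put $C_\varepsilon=A_\varepsilon Z_\varepsilon+Z_\varepsilon A_\varepsilon$. Since $A_\varepsilon q=0$,
$$
\begin{aligned}
X^2p_1&=\varepsilon A_\varepsilon^2v+\varepsilon^2A_\varepsilon Z_\varepsilon q+\varepsilon^3C_\varepsilon v+O(\varepsilon^4),\\
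X^2p_2&=\varepsilon A_\varepsilon^2w+\varepsilon^3C_\varepsilon w+O(\varepsilon^5).
\end{aligned}
$$
Here $|A_\varepsilon^2v|=|A_\varepsilon^2w|$, and $A_\varepsilon^2v\in N_q$ is orthogonal to $A_\varepsilon Z_\varepsilon q\in\mathfrak gq$. Moreover,
$$\langle A_\varepsilon^2v,C_\varepsilon v\rangle\to2\langle Zv,u\rangle,\qquad
\langle A_\varepsilon^2w,C_\varepsilon w\rangle\to2\langle Zw,\varphi u\rangle .$$
Lemma 3 therefore gives
$$0=\lim\varepsilon^{-4}\big(|X^2p_1|^2-t|X^2p_2|^2\big)=|AZq|^2+4\langle Du,Zq\rangle+\lambda=|ADu|^2-3\lambda .$$

For every $Y\in\mathfrak g$ we have $\langle[A,Y]v,u\rangle=\langle Yv,v\rangle-\langle Yu,u\rangle=0$, and likewise $\langle[A,Y]w,\varphi u\rangle=0$. Hence
$$\langle ADu,Yq\rangle=-\langle Du,[A,Y]q\rangle=0.$$
Since $ADu\in\mathfrak gq$, this means $ADu=0$. Thus $\lambda=0$, a contradiction. ∎

## 5. Proof of Theorem 2

We prove (a) and (b) together, for all groups, by induction on $\dim(V'\oplus V'')$.

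### 5.1. Part (a)

We may assume that $V'=E\oplus R$, where $E$ is one of the given summands and $R\ne0$ is the sum of the others. If $E$ is coupled to $V''$, induction applies. Otherwise $\mathfrak g=\mathfrak g_q+\mathfrak g_y$ for all $q\in E$ and $y\in V''$.

There is then some $q\in E$ for which $R$ and $V''$ are coupled under $K=G_q^0$. If there were none, we would have $\mathfrak g_q\subset\mathfrak g_{(q,x)}+\mathfrak g_y$ for all $q\in E$, $x\in R$, $y\in V''$, and $V'$ and $V''$ would be independent.

Refine the given decompositions into $K$-irreducibles. By (Q2) and induction, there are coupled transitive $K$-modules $W'\subset V_i'$ and $W''\subset V_j''$, where $V'_i$ and $V''_j$ are among the given summands. For $0\ne u\in U_v$, the two sides of (1) define a nonzero functional on $\mathfrak g$. It vanishes on $\mathfrak g_v+\mathfrak g_{\varphi v}$. So $V'_i$ and $V''_j$ are coupled under $G$.

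### 5.2. Set-up for part (b)

Let $V_1,V_2$ be irreducible and coupled, with taut sum. Both are nontrivial. By Lemma 5, it suffices to show that $V_1$ is transitive. We exclude the other taut irreducible modules in turn. By symmetry, whatever has been excluded for $V_1$ is also excluded for $V_2$.

We may assume that $G$ is a product of a torus and simply connected simple groups, and that it acts on $V_1\oplus V_2$ with finite kernel.

For $0\ne q\in V_1$, let $N_q$ now denote the normal space in $V_1$, and put $K=G_q^0$. The induction hypothesis applies to $(K,N_q\oplus V_2)$. Call $q$ *linked* if $N_q$ and $V_2$ are coupled under $K$.

**(A)** Suppose $q$ is not linked. By (Q2), $G_q$ and $G_p$ have the same orbits on $V_2$ for all $p\in q+N_q$ near $q$. Since $p$ can be chosen principal, $G_q$ and $G$ do *not* have the same orbits on $V_2$.

**(B)** Suppose $q$ is linked. By induction there are coupled transitive $K$-modules $W\subset N_q$ and $W''\subset V_2$, and (1) holds for them.

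If moreover $\dim W$ is 2 or odd, then $W''\cong W$ and (1) holds for all $v,u\in W$. In this case $G$ acts on $V_1$ with finite kernel. Indeed, the identity component of the kernel is normal and fixes $W''$ pointwise, so it fixes $V_2$ pointwise.

### 5.3. Polar modules of cohomogeneity at least three

Suppose $V_1$ is orbit equivalent to an s-representation. We recall its standard structure [PT], which by the slice theorem depends only on the orbits.

There is a section $\mathfrak a$, with an irreducible Weyl group. Its pointwise stabilizer $H$ is a principal isotropy group. We have an orthogonal decomposition $V_1=\mathfrak a\oplus\bigoplus_\alpha E_\alpha$, indexed by the reflection hyperplanes $\alpha$. At a generic point of $\alpha$ the normal space is $\alpha\oplus W_\alpha$, where
$$W_\alpha=(\mathfrak a\cap\alpha^\perp)\oplus E_\alpha .$$
The isotropy group $G_\alpha\supset H$ of that point fixes $\alpha$ pointwise and is transitive on the sphere of $W_\alpha$. In particular $\mathfrak g_\alpha\mathfrak a=E_\alpha$, and some element of $G_\alpha$ induces the reflection $s_\alpha$ on $\mathfrak a$.

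The groups $G_\alpha$ for the walls of one chamber generate $G$. Indeed, the group they generate contains every $G_\alpha$, by conjugation, and $\sum_\alpha\mathfrak g_\alpha=\mathfrak g$. Since $V_1$ and $V_2$ are coupled, we obtain:

**(C)** For some wall $\alpha$ of the chamber, $G_\alpha$ and $H$ have different orbits on $V_2$.

Suppose $\dim\mathfrak a\ge3$. Given a wall $\alpha$, choose a wall $\beta$ joined to it in the Coxeter diagram, and a generic $q\in\alpha\cap\beta$. Then $N_q$ is the sum of a trivial module and an irreducible module of cohomogeneity two. By (B), $q$ is not linked. By (A), the group $G_q\supset G_\alpha$ has the same orbits on $V_2$ as $H$. This contradicts (C).

From now on, each $V_i$ is transitive, of cohomogeneity two, or exceptional.

### 5.4. Cohomogeneity two

Let $V_1$ be as in (Q6).

**Claim.** *The nonzero points of one of the two walls are not linked.*

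In each case we choose $q$ on a wall $\alpha$ such that $W=W_\alpha$ has dimension 2 or odd. Suppose $q$ is linked. By (B), $G$ is locally the group listed in (Q6), and $V_2$ contains a $K$-module $W''\cong W$. By Lemma 4, it is a contradiction to show that $V_2\cong V_1$.

*Case (i).* Here $\dim W\in\{2,3,5,9\}$ and $G$ is simple. This contradicts (Q4).

*Case (ii).* Here $\dim W=2$ and $G=Sp(1)\times Sp(1)$. The group $H$ is a quaternion group of order 8 that projects injectively to both factors. By (Q2) it acts trivially on $V_2$. No proper closed normal subgroup contains $H$, so $V_2$ is trivial, a contradiction.

*Case (iii).* Write $V_1=\mathbb C\otimes\mathbb R^n$. Let $e_1,e_2$ be an orthonormal basis of a plane rotated by a maximal torus of $S$ with the highest weight $\mu$. Take $q=e_1+ie_2$, so that $W=\mathbb C\bar q$.

Apply (1) with $u=iv$. It shows that both $SO(2)$ and $S$ act nontrivially on $V_2$. On the Cartan subalgebra of $S$, the left side of (1) is $\mu$, and the right side is a convex combination of weights of $V_2\otimes\mathbb C$.

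By (Q5), (Q6) and the exceptional list, $V_2$ is the realification of $\mathbb C_\chi\otimes_{\mathbb C}E$. Here $\chi$ is a weight of the circle, and $E$ is one of:

- $\mathbb C^n$;
- a spin or half-spin module, if $S=SO(n)$;
- $\Lambda^2_\pm\mathbb C^4$, if $S=SO(4)$;
- $\mathbb C^7$, if $S=Spin(7)$.

The convexity condition excludes the last three. For $SO(n)$ we have $\mu=(1,0,\dots,0)$, whereas spin weights have coordinates $\pm\frac12$, and the weights of $\Lambda^2_\pm$ lie on the line through $(1,\pm1)$. For $Spin(7)$ we have $\mu=(\frac12,\frac12,\frac12)$, whereas the weights of $\mathbb C^7$ have coordinate sum at most 1.

So $E=\mathbb C^n$. An element $(z,g)\in K$ acts on $W$ by $z^2$, and on the planes $\mathbb Cq,\mathbb C\bar q\subset V_2$ by $z^{\chi-1}$ and $z^{\chi+1}$. Each of these planes is trivial or coupled to $W$. Lemma 5(a) gives $\chi-1,\chi+1\in\{0,\pm2\}$. Hence $\chi=\pm1$ and $V_2\cong V_1$.

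*Case (iv).* In $\mathbb F^{n\times2}$, with $\mathbb F=\mathbb H$, take $q=(e_1,e_2)$. Then $W$ consists of the traceless Hermitian matrices in the top $2\times2$ block. For a skew-Hermitian $2\times2$ matrix $X$, let $X_l$ and $X_r$ be its copies in the left and right factors. For Hermitian $v,u$,
$$\langle X_lv,u\rangle=\langle X_rv,u\rangle=\tfrac12\langle[X,v],u\rangle.\tag{2}$$
By (1), both factors act nontrivially on $V_2$. The lists then force $V_2\cong V_1$.

*Case (v).* We choose $q$ as follows, where $K'$ is the simple factor of $K$ acting on $W$.

| $V_1$ | $q$ | $K'$ | $W$ | $V_1$ as a $K'$-module |
|---|---|---|---|---|
| $\mathbb C^{n\times2}$ | $(e_1,e_2)$ | $\Delta SU(2)$ | $\mathbb R^3$ | $2\mathbb R^3\oplus2\mathbb R\oplus(n-2)\mathbb R^4$ |
| $\Lambda^2\mathbb C^5$ | $e_1\wedge e_2+e_3\wedge e_4$ | $Sp(2)$ | $\mathbb R^5$ | $2\mathbb R^5\oplus2\mathbb R\oplus\mathbb R^8$ |
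| $\mathbb C^{16}$ | a real half-spinor of $Spin(8)$ | $Spin(7)$ | $\mathbb R^7$ | $2\mathbb R^7\oplus2\mathbb R\oplus2\mathbb R^8$ |

Every simple factor of $G$ acts nontrivially on $V_2$. In the first row this follows from (1) and (2), and in the other rows from $W''\cong W$. The $SU(5)$-module $\mathbb C^5$ and the $Spin(10)$-module $\mathbb R^{10}$ restrict to $K'$ as $\mathbb R^8\oplus2\mathbb R$, so their multiples do not contain $W$. The lists therefore give $V_2=V_1\otimes_{\mathbb C}\chi$ for a character $\chi$ of $G$.

Since $[G,G]$ has the same orbits on $V_1$ as $G$, the connected centre $Z$ of $K$ maps onto $G/[G,G]$. It acts trivially on $W$, hence on the $K'$-isotypic component $W\oplus iW$ of $V_1$. On the corresponding component of $V_2$, which contains $W''$, it acts by $\chi$. Thus $\chi=1$ and $V_2\cong V_1$. This proves the Claim.

So $G_\alpha$ and $H$ have the same orbits on $V_2$. By (A) and (C), the other wall $\beta$ is linked. Let $W''\subset V_2$ be coupled to $W_\beta$ as in (B). By (Q2), $W''$ is invariant under $G_\beta$, hence under $H$, hence under $G_\alpha$. Therefore $W''=V_2$.

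Let $v$ be a unit vector in $\mathfrak a\cap\beta^\perp$, and put $w=\varphi v$. The annihilator $\mathcal A\subset\mathfrak g^*$ of $\mathfrak g_w$ has dimension $\dim V_2-1=\dim E_\beta$. By (1) and Lemma 5(c), the functionals $X\mapsto\langle Xv,u\rangle$ with $u\in U_v\subset E_\beta$ form a subspace $\mathcal B\subset\mathcal A$ of more than half that dimension.

Choose $g\in G_\alpha$ inducing $s_\alpha$. Since $gw\in Hw$, we may assume that $gw=w$. Then $g$ preserves $\mathcal A$, so $\mathcal B\cap g\mathcal B\ne0$. Thus there are nonzero $u,u'\in E_\beta$ with
$$\langle Xv,u'\rangle=\langle Xgv,gu\rangle\qquad\text{for all }X\in\mathfrak g.$$
Take $X\in\mathfrak g_\beta$ with $Xv=u'$. The left side is positive. The right side is zero, because $Xgv\in E_\beta$, $gu\in E_{s_\alpha\beta}$, and $s_\alpha\beta\ne\beta$. This excludes cohomogeneity two.

### 5.5. Exceptional modules

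Now $V_1$ is exceptional, and $V_2$ is transitive or exceptional.

**The symplectic families.** Write $V_1=\mathbb H^{n\times2}$. The group $S=Sp(n)$ acts on the left. On the right acts $L\subset Sp(2)$, which is $U(2)$ or the irreducible $SU(2)$. Take $q=(e_1,e_2)$. Up to the kernel on $V_1$, we have $K=\Delta L\times Sp(n-2)$, and $N_q=\mathbb R\oplus\mathbb R^5$ is the space of Hermitian $2\times2$ matrices.

If $S$ acts nontrivially on $V_2$, then as an $S$-module
$$V_2\text{ is }\mathbb H^n,\quad2\mathbb H^n,\quad\text{or }\mathbb R^5\ (n=2).\tag{3}$$

We first show that $q$ is not linked. For $L=SU(2)$ this follows from (B), since $\mathbb R^5\subset N_q$ is irreducible of cohomogeneity two.

For $L=U(2)$ we have $N_q=\mathbb R\oplus\mathbb R^3\oplus\mathbb R^2$. Suppose $q$ is linked. Then $G$ is locally $S\times L$, and by (1) and (2) both $S$ and $L$ act nontrivially on $V_2$. This rules out $\mathbb R^5$ in (3), so $V_2\otimes\mathbb C=\mathbb C^{2n}\otimes E$ for some $\mathfrak u(2)$-module $E$.

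The complexified fixed space of $Sp(n-2)$ is the $\Delta U(2)$-module $(\mathbb C^2\oplus(\mathbb C^2)^*)\otimes E$. If $E$ contains $S^j\mathbb C^2$ with central weight $c$, this module contains $S^{j+1}\mathbb C^2$ with both central weights $c\pm1$. So the fixed space has a real irreducible summand $R$ on which both $SU(2)$ and the centre act nontrivially.

A subgroup of $U(2)$ that is transitive on $S^2$ contains $SU(2)$, so $R$ is coupled to $\mathbb R^3\subset N_q$. By induction and Lemma 5(c), $R\cong\mathbb R^3$. But the centre acts trivially on $\mathbb R^3$. Hence $q$ is not linked.

Since $G=G_qS$, statement (A) shows that $S$ acts nontrivially on $V_2$. For a quaternionic line $\ell\subset\mathbb H^n$, let $F_\ell\subset V_2$ be the fixed space of the pointwise stabilizer of $\ell$ in $S$. By (3), $F_\ell$ determines $\ell$, up to replacing $\ell$ by $\ell^\perp$ in the case of $\mathbb R^5$.

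Take $p=(e_1,(1-\varepsilon)e_2)\in q+N_q$. The group $G_p$ preserves $\ell=e_1\mathbb H$, hence $F_\ell$. By (A), $G_q$ also preserves $F_\ell$. So the connected group $L\subset Sp(2)$ preserves $\ell$. This is false, because $L$ is irreducible on $\mathbb H^2$.

**The module $\mathbb C\otimes\mathbb R^{16}$.** Let $S=Spin(9)$, and write $\mathbb R^{16}=\mathbb R^8_+\oplus\mathbb R^8_-$ under $Spin(8)$. Choose orthonormal $e_1,e_2\in\mathbb R^8_+$.

Suppose $S$ acts trivially on $V_2$. For $q=e_1+ie_2$ we have $G=G_qS$, so $q$ is linked by (A). Here
$$N_q=\mathbb Rq\oplus\mathbb C\bar q\oplus N',$$
where $N'\subset\mathbb C\otimes\mathbb R^8_-$ is the standard module $\mathbb C^4$ of $S_q=SU(4)$. The module $N'$ is independent of $V_2$, since $S_q$ acts trivially on $V_2$. So $W=\mathbb C\bar q$ in (B). But then (1) fails for an $X\in\mathfrak{spin}(8)$ that rotates the plane of $e_1,e_2$.

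So $S$ acts nontrivially, and $V_2$ is $\mathbb R^9$, $\mathbb R^{16}$ or $\mathbb C\otimes\mathbb R^{16}$. Now take $q=e_1$. Then $K$ acts on $N_q=\mathbb R\oplus\mathbb R^7\oplus\mathbb R^8$ through $Spin(7)$. Under this group, both $\mathbb R^9$ and $\mathbb R^{16}$ contain the spin module $\mathbb R^8$. So $V_2$ has a $K$-irreducible summand $R$ equal to $\mathbb R^8$ or $\mathbb C\otimes\mathbb R^8$.

Choose $x\in\mathbb R^8\subset N_q$ and $y\in\mathbb R^8\subset R$ that correspond to linearly independent real spinors. Their common isotropy algebra acts on $\mathbb R^7$ through $\mathfrak{su}(3)$, which is not transitive on $S^6$. Thus $\mathbb R^7$ is coupled to $\mathbb R^8\oplus R$. Neither summand has dimension 7, contradicting the induction hypothesis.

This completes the proof of Theorem 2. ∎

## 6. The list is complete

We first note a consequence of Theorem 2(a) and Lemma 5(a).

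**(T)** *The nonzero weights of a taut representation of a torus, taken up to sign and without repetition, are linearly independent.*

Indeed, choose one summand for each such weight. These summands are pairwise independent, so each is independent of the sum of the others. Hence no weight is a linear combination of the others.

Now let $V=\bigoplus V_i$ be taut, with the $V_i$ irreducible. Join $i$ and $j$ by an edge when $V_i$ and $V_j$ are coupled. By Theorem 2(a), the sum over a connected component of this graph is independent of the sum of the remaining summands. So $V$ is orbit equivalent to the product of these sums, and we may assume that the graph is connected.

If the graph has one vertex, we obtain item 1 or 2. Suppose it has $k\ge2$ vertices. By Theorem 2(b), all the $V_i$ are transitive of the same dimension. If this dimension is 2, Lemma 5(a) gives $(SO(2),k\mathbb R^2)$. Otherwise, by Lemma 5(b), one simple factor $S$ is transitive on every $V_i$, and $V=k\mathbb F^n$ as an $S$-module. The other factors act through a closed connected group $L$ of $k$-tuples of unit scalars:
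$$(g,l)(x_1,\dots,x_k)=(gx_1l_1^{-1},\dots,gx_kl_k^{-1}).$$

**Case 1: $\mathbb F=\mathbb R$.** Here $L$ is trivial. The groups $G_2$ and $Spin(7)$ are transitive on orthonormal pairs in $\mathbb R^7$ and orthonormal triples in $\mathbb R^8$, respectively. So (Q4) gives item 3 or 4, up to orbit equivalence.

**Case 2: $\mathbb F\ne\mathbb R$ and $k=2$.** The $S$-orbits are the fibres of the Hermitian Gram map. So the $G$-orbits are determined by the orbits of $L$ on the entry $a=x_1^*x_2$, on which it acts by $a\mapsto l_1al_2^{-1}$. For $\mathbb F=\mathbb C$ this gives item 3 or 5.

Let $\mathbb F=\mathbb H$. Up to conjugation and exchange of the summands, $L$ is trivial, a circle, $U(1)^2$, $\Delta Sp(1)$, or a group containing $Sp(1)\times1$. In the last case its orbits on $\mathbb H$ are those of $Sp(1)^2$.

If $L$ is a circle with weights $(a_1,a_2)$, then the stabilizer of $e_1\in V_1$ acts on $e_1\mathbb H\subset V_2$ through a circle, with weights $a_1\pm a_2$. By (Q2) and (T), either $a_1a_2=0$ or $a_1=\pm a_2$. The sign of each $a_i$ can be changed by conjugation with $j$.

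For $n\ge2$ we thus obtain item 3 or 6. For $n=1$, the groups $L=1$, $\Delta U(1)$, $\Delta Sp(1)$ give item 3 for $Sp(1)$, $U(2)$, $SO(4)$. The group $U(1)^2$ gives item 5, and $U(1)\times1$ gives item 7. For $n=1$ and $L\supset Sp(1)\times1$, the summands are independent.

**Case 3: $\mathbb F\ne\mathbb R$, $k\ge3$ and $S\ne Sp(1)$.** Let $K$ be the connected stabilizer of $e_1\in V_1$. It maps onto $L$. Write $y=(y_1,y')\in V_2$ and $z=(z_1,z')\in V_3$ according to $\mathbb F^n=\mathbb F\oplus\mathbb F^{n-1}$.

The subgroup $SU(n-1)$ or $Sp(n-1)$ of $K$ fixes $(y_1,z_1)$ and is transitive on the sphere of each $\mathbb F^{n-1}$. By Theorem 2(a), the $K$-modules $\mathbb F\oplus\mathbb F$ and $\mathbb F^{n-1}\oplus\mathbb F^{n-1}$ are independent.

Both $\bar y_1z_1$ and $y'^*z'$ transform by $a\mapsto l_2al_3^{-1}$, so their real inner product is $K$-invariant. By independence, it is unchanged when $K$ acts on $(y_1,z_1)$ alone. Hence $l_2al_3^{-1}=a$ for all $a\in\mathbb F$ and $l\in L$. The same holds for every pair of indices.

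For $\mathbb F=\mathbb H$, this makes $L$ trivial. For $\mathbb F=\mathbb C$, the group acts as $SU(n)$ or $U(n)$. If it acts as $SU(n)$, then $k<n$ by (Q4), and the orbits are those of $U(n)$. In each case we obtain item 3.

**Case 4: $S=Sp(1)$, $\mathbb F=\mathbb H$ and $k\ge3$.** If a second simple factor acts, then by Lemma 5(b) it acts on every summand, and we obtain $(SO(4),k\mathbb R^4)$.

Otherwise $L$ is a torus, with weights $a_1,\dots,a_k$. The stabilizer of $1\in V_1$ acts on $V_2\oplus V_3$ with weights $a_1\pm a_2$ and $a_1\pm a_3$. By (T), these lie in $\{0\}\cup\Lambda\cup(-\Lambda)$ for a linearly independent set $\Lambda$. A nonzero vector is an unordered sum of two elements of this set in at most one way. Since
$$(a_1+a_2)+(a_1-a_2)=2a_1=(a_1+a_3)+(a_1-a_3),$$
it follows that $a_1\ne0$ implies $a_2=\pm a_3$.

The same holds for any three indices. So either at most one $a_i$ is nonzero, or all the $a_i$ agree up to sign. We obtain $(Sp(1),k\mathbb H)$, item 7, or $(U(2),k\mathbb C^2)$.

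## 7. The listed representations are taut

Items 1, 2 and 4 are taut by [BS], [GT1] and [G1].

For item 3 we use the argument of [G1]. Each nonzero orbit is the image, under an injective linear map, of a standard connected Stiefel manifold. That manifold is an orbit of an s-representation. Such a map preserves the family of height functions, so the orbit is taut.

Each orbit in item 7 lies in a submodule of the same type with $k=1$. It remains to treat $\mathbb F^{n\times2}$, for $\mathbb F=\mathbb C$ or $\mathbb H$. Here $U(n)$ or $Sp(n)$ acts on the left, and one of the listed groups $L$ of diagonal matrices acts on the right.

An orbit has the form $M=\{Z:Z^*Z\in O\}$, where $O$ is an $L$-orbit of positive semidefinite Hermitian $2\times2$ matrices. Only the off-diagonal entry varies on $O$. For each listed $L$, the orbit $O$ is a point, a round sphere or a product of two round circles, so it is taut.

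Write $b(\cdot)$ for the total Betti number. It suffices to show that, for generic $Y$, the height function $h_Y=\langle\cdot,Y\rangle$ is Morse with $b(M)$ critical points. Put $Q=Y^*Y$. For generic $Y$, the function
$$\tau(P)=\operatorname{Re}\operatorname{tr}(PQ)$$
is a perfect Morse function on $O$.

*Suppose the matrices in $O$ have rank two.* Let $St$ be the manifold of orthonormal pairs in $\mathbb F^n$. Then $(U,P)\mapsto UP^{1/2}$ identifies $St\times O$ with $M$, so $b(M)=4b(O)$.

For dimension reasons, a generic $Q$ is not proportional to any $P^{-1}$ with $P\in O$. Then $YP^{1/2}$ has singular values $\sigma_1>\sigma_2>0$ for all $P\in O$. On the fibre over $P$, the function $h_Y=\langle U,YP^{1/2}\rangle$ has exactly four critical points. They are nondegenerate, with values $\pm\sigma_1\pm\sigma_2$. Moreover,
$$(\sigma_1\pm\sigma_2)^2=\tau(P)\pm2\sqrt{\det P\det Q},$$
where $\det$ denotes the product of the two eigenvalues, and $\det P$ is constant on $O$.

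The fibrewise critical points therefore form four sections. On each of them, $h_Y$ is a function of $\tau$ with nonzero derivative. Hence $h_Y$ is Morse with $4b(O)$ critical points.

*Suppose the matrices in $O$ have rank one.* Write $P=\xi\xi^*$, with the first nonzero entry of $\xi$ positive. Then $\xi$ depends smoothly on $P\in O$, and $M=\{x\xi^*:|x|=1,\ P\in O\}$ is the product of a sphere and $O$. So $b(M)=2b(O)$.

The absolute values of the entries of $\xi$ are constant on $O$. Hence, for generic $Y$, the vector $Y\xi$ never vanishes. On each fibre, $h_Y=\langle x,Y\xi\rangle$ has two nondegenerate critical points, with values $\pm\sqrt{\tau(P)}$. As before, $h_Y$ is Morse with $2b(O)$ critical points.

Tautness is preserved by products and by orbit equivalence. This completes the proof of Theorem 1. ∎

## References

[BS] R. Bott and H. Samelson, *Applications of the theory of Morse to symmetric spaces*, Amer. J. Math. 80 (1958), 964–1029.

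[C] T. E. Cecil, *Taut and Dupin submanifolds (updated version)*, arXiv:2609.12152.

[D] J. Dadok, *Polar coordinates induced by actions of compact Lie groups*, Trans. Amer. Math. Soc. 288 (1985), 125–137.

[EH] J.-H. Eschenburg and E. Heintze, *On the classification of polar representations*, Math. Z. 232 (1999), 391–398.

[G1] C. Gorodski, *Taut representations of compact simple Lie groups*, Illinois J. Math. 52 (2008), 121–143.

[G2] C. Gorodski, *Taut submanifolds*, arXiv:math/0606347.

[GL] C. Gorodski and A. Lytchak, *Isometric actions on spheres with an orbifold quotient*, arXiv:1407.5863.

[GT1] C. Gorodski and G. Thorbergsson, *Representations of compact Lie groups and the osculating spaces of their orbits*, arXiv:math/0203196.

[GT2] C. Gorodski and G. Thorbergsson, *The classification of taut irreducible representations*, J. Reine Angew. Math. 555 (2003), 187–235.

[O] T. Ozawa, *On critical sets of distance functions to a taut submanifold*, Math. Ann. 276 (1986), 91–96.

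[PT] R. S. Palais and C.-L. Terng, *Critical Point Theory and Submanifold Geometry*, Lecture Notes in Math. 1353, Springer, 1988.

[W] S. Wiesendorf, *Taut submanifolds and foliations*, J. Differential Geom. 96 (2014); arXiv:1112.5965.
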